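\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.1em,topsep=0.3em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}

\title{\bfseries A short proof that fork-free graphs are\\ perfectly weight divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
A \emph{fork} is the tree that results from subdividing one edge of a claw once.
Liu, Sun, Wang, Wu, and Zeng recently proved that fork-free graphs are perfectly
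weight divisible: for any positive integral vertex weights, some perfect induced
subgraph meets all cliques of maximum weight. Their proof rests on the
Chudnovsky--Seymour structure theorem for claw-free graphs, the Strong Perfect
Graph Theorem, and a reduction of Xu and Zhuang. We give a short proof that
quotes only results on perfect graphs known by 1976. In a connected claw-free
graph, the perfect subgraph is produced by a single greedy procedure.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ for the chromatic
number of a graph $G$ and $\omega(G)$ for its clique number. We say that $G$
\emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and
that $G$ is \emph{$H$-free} otherwise. If all induced subgraphs $H$ of $G$
satisfy $\chi(H)=\omega(H)$, then $G$ is \emph{perfect}. Induced cycles on four
or more vertices are \emph{holes}, and their complements are \emph{antiholes};
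they are \emph{odd} when their order is odd. The graph $K_{1,3}$ is the
\emph{claw}, and subdividing one of its edges once gives the \emph{fork}. Thirty
years before the Strong Perfect Graph Theorem~\cite{CRST} was published,
Parthasarathy and Ravindra settled its claw-free case.

\begin{theorem}[Parthasarathy--Ravindra~\cite{PR}]\label{thm:PR}
A claw-free graph that contains neither an odd hole nor an odd antihole is
perfect.
\end{theorem}

Ho\`ang~\cite{Hoang} generalized perfection to perfect divisibility, and
Chudnovsky and Sivaraman~\cite{CSiv} added weights. A \emph{weight function} on
$G$ is a map $h\colon V(G)\to\mathbb Z_{>0}$. Put $h(X)=\sum_{x\in X}h(x)$, and
let $\omega_h(G)$ be the largest weight of a clique of $G$. The graph $G$ is
\emph{perfectly weight divisible} if, for each weight function $h$ and each
induced subgraph $H$ having an edge, there is a set $A\subseteq V(H)$ such that
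$H[A]$ is perfect and $\omega_h(H-A)<\omega_h(H)$. It is \emph{perfectly
divisible} if this holds for $h\equiv1$, in which case
$\chi(G)\le\binom{\omega(G)+1}{2}$ by induction on $\omega(G)$.

Sivaraman (see~\cite{KKS}) conjectured that fork-free graphs are perfectly
divisible. Special cases were proved by Karthick, Kaufmann, and
Sivaraman~\cite{KKS}, by Wu and Xu~\cite{WuXu}, and by Xu and Zhuang~\cite{XZ},
who also reduced the weighted conjecture to claw-free graphs. Wang and
Xia~\cite{WangXia} proved a weaker divisibility property of all fork-free
graphs, which gives $\chi(G)\le2\binom{\omega(G)+1}{2}$. The conjecture was
settled, in its weighted form, by Liu, Sun, Wang, Wu, and Zeng.

\begin{theorem}[Liu--Sun--Wang--Wu--Zeng~\cite{LSWWZ}]\label{thm:main}
All fork-free graphs are perfectly weight divisible.
\end{theorem}

To our knowledge, theirs is the only previous proof. It starts from the
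reduction of Xu and Zhuang, excludes clique cutsets, and applies the global
structure theorem for claw-free trigraphs of Chudnovsky and Seymour~\cite{CSey}.
It then treats unions of three cliques, three basic classes, five classes of
stripes, and compositions of stripes.

In this paper, we prove Theorem~\ref{thm:main} without any structure theorem.
Besides Theorem~\ref{thm:PR}, we use only Lov\'asz's substitution theorem and
the perfection of cobipartite and split graphs. In particular, the reduction to
claw-free graphs is proved here as well.

The main new step is the claw-free case. A vertex $v$ and its non-neighbors meet
every maximum-weight clique. We add a suitable clique of neighbors of $v$, and
then discard, one at a time, the non-neighbors that are not needed. We examine
them in the order in which they become dominated by a connected set that grows
from $v$, heaviest piece first, much as in Prim's spanning tree
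algorithm~\cite{Prim}. If an odd hole survives, then each of its first two
vertices was kept for the sake of some maximum-weight clique. From these two
cliques we build a heavier one.

Section~\ref{sec:prelim} deals with homogeneous sets and claws.
Section~\ref{sec:holes} collects local facts about odd holes in claw-free
graphs, and Section~\ref{sec:greedy} analyzes the greedy procedure.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and
Section~\ref{sec:remarks} contains two remarks.

\section{Perfect transversals and the reduction to claw-free graphs}
\label{sec:prelim}

For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a
neighbor in $Y$, and let $M(Y)=V(G)\setminus(Y\cup N(Y))$. We omit the braces
when $Y=\{v\}$, and put $N_Y(v)=N(v)\cap Y$. Adjacency is denoted by $\sim$. A
vertex $v\notin Y$ is \emph{complete} to $Y$ if $N_Y(v)=Y$, and \emph{mixed} on
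$Y$ if $\emptyset\ne N_Y(v)\ne Y$. The set $Y$ is \emph{homogeneous} if
$1<|Y|<|V(G)|$ and no vertex is mixed on it. It is \emph{connected} if $G[Y]$ is
connected, and \emph{anticonnected} if the complement of $G[Y]$ is connected. We
write $(x;a,b,c)$ for an induced claw with center $x$, and $(x;a,b,cd)$ for an
induced fork with edges $xa,xb,xc,cd$.

Following~\cite{LSWWZ}, we let $\Omega_{G,h}$ be the family of cliques of weight
$\omega_h(G)$, and we work with sets that meet all of them. Such a set is a
\emph{transversal} of $(G,h)$, and it is \emph{perfect} if it induces a perfect
graph. Thus $A$ is a transversal exactly when $\omega_h(G-A)<\omega_h(G)$. As
weights are positive, the members of $\Omega_{G,h}$ are maximal cliques. None of
them lies in the neighborhood of a vertex, which gives the following well-known
fact (see~\cite{KKS}).

\begin{observation}\label{obs:Mv}
For every vertex $v$, the set $\{v\}\cup M(v)$ is a transversal of $(G,h)$.
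\end{observation}

Recall that a graph is perfect if it is \emph{cobipartite} (covered by two
cliques) or \emph{split} (covered by a clique and an independent set). To
\emph{substitute} a graph $F$ for a vertex $z$ is to replace $z$ by a copy of
$F$ and join every vertex of the copy to the former neighbors of $z$.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:subst}
Substituting a perfect graph for a vertex of a perfect graph gives a perfect
graph. In particular, a minimal imperfect graph has no homogeneous set.
\end{theorem}

The next lemma is due to Chudnovsky and Sivaraman~\cite{CSiv}; we include its
proof.

\begin{lemma}\label{lem:homogeneous}
Suppose that $G$ has a homogeneous set $Z$, and that every nonempty proper
induced subgraph of $G$ has a perfect transversal for every weight function.
Then so does $G$.
\end{lemma}

\begin{proof}
Let $h$ be a weight function on $G$. Pick $z\in Z$, put
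$G'=G-(Z\setminus\{z\})$, and let $h'$ agree with $h$ on $G'$ except that
$h'(z)=\omega_h(G[Z])$. Then $\omega_{h'}(G')=\omega_h(G)$. Let
$K\in\Omega_{G,h}$. If $K$ misses $Z$, then $K\in\Omega_{G',h'}$. Otherwise
$K\cap Z\in\Omega_{G[Z],h}$ and $(K\setminus Z)\cup\{z\}\in\Omega_{G',h'}$.

Take perfect transversals $T'$ of $(G',h')$ and $T_Z$ of $(G[Z],h)$. If
$z\notin T'$, then $T'$ is a perfect transversal of $(G,h)$. If $z\in T'$, then
$(T'\setminus\{z\})\cup T_Z$ is a transversal of $(G,h)$, and it is perfect by
Theorem~\ref{thm:subst}.
\end{proof}

Like Xu and Zhuang~\cite{XZ}, we dispose of claws by finding a claw center whose
non-neighbors induce a perfect graph. An extremal choice of the center replaces
their analysis of odd holes.

\begin{lemma}\label{lem:claw}
Let $G$ be a fork-free graph with no homogeneous set. If $G$ contains a claw,
then $G[M(x)]$ is perfect for some vertex $x$.
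\end{lemma}

\begin{proof}
Choose a maximal anticonnected set $W$ such that $W$ contains three pairwise
nonadjacent vertices $a,b,c$ and the set $L$ of vertices complete to $W$ is
nonempty. The leaves of a claw show that such sets exist. If $w\notin W\cup L$,
then $W\cup\{w\}$ is anticonnected, so $w$ has no neighbor in $L$ by maximality.
Hence no vertex is mixed on $L$, and $L$ consists of a single vertex $x$. Put
$J=\{x,a,b,c\}$. If $z\in M(x)$ is adjacent to $a$ but not to $b$ or $c$, then
$(x;b,c,az)$ is a fork. By symmetry,
\begin{equation}\label{eq:two}
\text{every vertex of $M(x)\cap N(J)$ has at least two neighbors in $\{a,b,c\}$.}
\end{equation}

\begin{claim}\label{cl:independent}
$M(J)$ is an independent set.
\end{claim}

Otherwise $G[M(J)]$ has a component with at least two vertices, and some vertex
$p$ is mixed on it. Then $p\in N(J)$, and there are adjacent $d,d'\in M(J)$ with
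$p\sim d$ and $p\nsim d'$. If $p$ has two neighbors in $\{a,b,c\}$, say $a$ and
$b$, then $(p;a,b,dd')$ is a fork. So we may assume that $p\nsim b$ and
$p\nsim c$. Then $p\sim x$ by~\eqref{eq:two}, and $(x;b,c,pd)$ is a fork.
\claimdone

Suppose that $G[M(x)]$ is not perfect, and let $C\subseteq M(x)$ induce a
minimal imperfect graph.

\begin{claim}\label{cl:clique}
$N_C(w)$ is a clique, possibly empty, for every $w\in W$.
\end{claim}

Suppose that $N_C(w)$ is not a clique. Then it has a maximal anticonnected
subset $Z$ with $|Z|\ge2$. If some $z\in C$ is mixed on $Z$, then $z\nsim w$ by
the maximality of $Z$, and there are nonadjacent $p,q\in Z$ with $z\sim p$ and
$z\nsim q$. This gives the fork $(w;x,q,pz)$. So no vertex of $C$ is mixed on
$Z$, and $Z=C$ by Theorem~\ref{thm:subst}. Thus every $w\in W$ that violates the
claim is complete to $C$.

As $L=\{x\}$, not all vertices of $W$ are complete to $C$. Since $W$ is
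anticonnected, a violation therefore yields nonadjacent $w,w'\in W$ such that
$w$ is complete to $C$ and $w'$ is not. Then $N_C(w')$ is a clique. Since $G[C]$
is not cobipartite, there are nonadjacent $p,q\in C\setminus N(w')$, and
$(w;p,q,xw')$ is a fork.
\claimdone

By~\eqref{eq:two}, any two vertices of $C\cap N(J)$ have a common neighbor in
$\{a,b,c\}$, so they are adjacent by Claim~\ref{cl:clique}. The rest of $C$ is
independent by Claim~\ref{cl:independent}. Hence $G[C]$ is split and therefore
perfect, a contradiction.
\end{proof}

\section{Odd holes in claw-free graphs}\label{sec:holes}

In this section, $G$ is claw-free, $Y\subseteq V(G)$, and $M=M(Y)$. We describe
how $N(Y)$ attaches to an odd hole or odd antihole in $G[M]$, which we identify
with its vertex set. Versions of Lemma~\ref{lem:attach}, and of parts of
Lemma~\ref{lem:hole}(i) and~(ii), appear in~\cite{WuXu,XZ,LSWWZ}.

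\begin{lemma}\label{lem:attach}
Let $u\in N(Y)$. Then $N_M(u)$ is a clique. If $u$ has a neighbor in an odd hole
or odd antihole $C\subseteq M$, then $C$ is a hole and $N_C(u)$ consists of two
consecutive vertices.
\end{lemma}

\begin{proof}
Two nonadjacent vertices of $N_M(u)$ and a vertex of $N_Y(u)$ would be the
leaves of a claw, so $N_M(u)$ is a clique. If $C$ is a hole, then $u$ has at
most two neighbors in $C$, and they are consecutive. A unique neighbor would be
the center of a claw.

As the antihole on five vertices is a hole, it remains to exclude an antihole
$C=\{c_j:j\in\mathbb Z_n\}$, where $n\ge7$ is odd and $c_j\nsim c_{j+1}$ for all
$j$. Since $n$ is odd and $u$ is mixed on $C$, we may assume that $u\sim c_0$
and $u\nsim c_2$. Then $u\sim c_3$, as $(c_0;u,c_2,c_3)$ is not a claw. Since
$N_C(u)$ is a clique, $u\nsim c_1$ and $u\nsim c_4$. Next $u\sim c_5$, as
$(c_0;u,c_4,c_5)$ is not a claw. But now $(c_5;u,c_1,c_2)$ is a claw.
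\end{proof}

Let $C=c_0c_1\cdots c_{n-1}c_0$ be an odd hole in $G[M]$, with indices modulo
$n$. Put
\begin{equation}\label{eq:UQ}
U_j=\bigl\{u\in N(Y):N_C(u)=\{c_j,c_{j+1}\}\bigr\}
\qquad\text{and}\qquad Q_j=N(U_j)\cap M .
\end{equation}
If $U_j\ne\emptyset$, then $Q_j\cap C=\{c_j,c_{j+1}\}$.

For any $S\subseteq V(G)$, an \emph{$S$-bundle} is a clique contained in $N(S)$
whose vertices all have the same neighbors in $S\cup M(S)$. Each single vertex
of $N(S)$ forms an $S$-bundle.

\begin{lemma}\label{lem:hole}
The sets in~\eqref{eq:UQ} have the following properties.
\begin{enumerate}
\item $U_j\cup Q_j$ is a clique. In particular, $N_M(u)=Q_j$ for all $u\in U_j$.
\item If $u\in U_{j-1}$ and $u'\in U_j$ are adjacent, then $N_Y(u)=N_Y(u')$.
\item $Q_{-1}\cap Q_0\cap Q_1=\emptyset$.
\item If $U_0$ and $U_1$ are nonempty, then $Q_0\cap Q_1$ is a $\{c_0\}$-bundle.
\end{enumerate}
\end{lemma}

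\begin{proof}
(i) We may take $j=0$. Let $u,u'\in U_0$ be distinct. They are adjacent, as
$(c_0;u,u',c_{-1})$ is not a claw. Suppose that $z\in M$ is adjacent to $u$ but
not to $u'$. Then $z\notin C$, and $z$ is adjacent to $c_0$ and $c_1$ because
$N_M(u)$ is a clique. As neither $(c_0;u',z,c_{-1})$ nor $(c_1;u',z,c_2)$ is a
claw, $z$ is adjacent to $c_{-1}$ and $c_2$. Then $(z;u,c_{-1},c_2)$ is a claw.
Hence $Q_0$ equals the clique $N_M(u)$ for every $u\in U_0$.

(ii) A vertex $y\in Y$ adjacent to just one of $u,u'$ gives the claw
$(u;y,u',c_{j-1})$ or $(u';y,u,c_{j+1})$.

(iii) If $b$ lies in all three sets, then by~(i) any $u\in U_0$ gives the claw
$(b;u,c_{-1},c_2)$.

(iv) Put $B=Q_0\cap Q_1$ and take $u\in U_1$. By~(i), $B$ is a clique, and
$c_0$, $c_2$, and $u$ are complete to it. No $b\in B$ is adjacent to $c_3$, as
$(b;c_0,u,c_3)$ is not a claw. Suppose that $z\in M(c_0)$ is adjacent to
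$b\in B$ but not to $b'\in B$; in particular, $z\notin\{u,c_2,c_3\}$. Excluding
the claws $(b;c_0,z,u)$, $(b;c_0,z,c_2)$, and $(c_2;b',z,c_3)$ in turn gives
$z\sim u$, $z\sim c_2$, and $z\sim c_3$. So $z$ has the nonadjacent neighbors
$b,c_3\in M$, and Lemma~\ref{lem:attach} forces $z\in M$. But then $z$ and $b'$
are nonadjacent vertices of the clique $N_M(u)$, a contradiction.
\end{proof}

\section{Perfect transversals for claw-free graphs}\label{sec:greedy}

We now describe the greedy procedure and show that its output is perfect.

\begin{theorem}\label{thm:clawfree}
If $G$ is a connected claw-free graph and $h$ is a weight function on $G$, then
$(G,h)$ has a perfect transversal.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
We may assume that $|V(G)|\ge2$. Among all pairs consisting of a vertex $v$ and
a $\{v\}$-bundle $X_0$, choose one with $h(X_0)$ maximum. Put $Y_0=\{v\}$ and
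$Y_1=\{v\}\cup X_0$. For $i\ge1$, as long as $Y_i\ne V(G)$, let $X_i$ be a
$Y_i$-bundle of maximum weight and put $Y_{i+1}=Y_i\cup X_i$. Since $G$ is
connected, the sequence ends with $V(G)$. Each $Y_i$ is connected, and $Y_1$ is
a clique. The sets $M_i=M(Y_i)$ are nested and decrease to $\emptyset$.

By Observation~\ref{obs:Mv}, $Y_1\cup M_0$ is a transversal. Starting from this
set, examine the vertices of $M_0$ one at a time, first those of
$M_0\setminus M_1$, then those of $M_1\setminus M_2$, and so on. Delete the
examined vertex whenever the remaining set is still a transversal. Let
$T\supseteq Y_1$ be the final transversal. When a vertex of
$M_i\setminus M_{i+1}$ is examined, the current set includes $T\cup M_{i+1}$.
Therefore
\begin{equation}\label{eq:private}
\begin{gathered}
\text{for each $c\in T\cap(M_i\setminus M_{i+1})$, there is $K\in\Omega_{G,h}$}\\
\text{with $K\cap T=\{c\}$ and $K\cap M_{i+1}=\emptyset$.}
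\end{gathered}
\end{equation}

Suppose that $G[T]$ is not perfect. By Theorem~\ref{thm:PR}, it contains an odd
hole or odd antihole $C$. For no $c\in C$ is $N_C(c)$ a clique. Since
$N_T(v)=X_0$, we have $v\notin C$. For $u\in X_0$, the set $X_0\cup N_{M_0}(u)$
is a clique by Lemma~\ref{lem:attach} and the definition of a bundle. It
includes $N_C(u)$, so $u\notin C$. Thus $C\subseteq M_0$.

Let $i$ be the largest index with $C\subseteq M_i$, and write $Y=Y_i$, $M=M_i$,
and $X=X_i$. Then $X$ is a $Y$-bundle of maximum weight (also when $i=0$), and
its vertices have a neighbor in $C$. By Lemma~\ref{lem:attach}, $C$ is a hole
$c_0c_1\cdots c_{n-1}c_0$. We use the notation~\eqref{eq:UQ}, and label $C$ so
that $X\subseteq U_0$. By Lemma~\ref{lem:hole}(i), $M\setminus M_{i+1}=Q_0$.

For $t\in\{0,1\}$, let $K_t$ be the clique that~\eqref{eq:private} provides for
$c_t$. All neighbors of $c_t$ lie in $U_{t-1}\cup U_t\cup M$, so $K_t$ is the
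disjoint union of $A_t$, $A_t'$, and $B_t$, where
\[
A_t=K_t\cap U_0,\qquad A_0'=K_0\cap U_{-1},\qquad A_1'=K_1\cap U_1,\qquad
B_t=K_t\cap M\subseteq Q_0 .
\]
The relabeling $c_j\mapsto c_{1-j}$ exchanges the roles of $K_0$ and $K_1$, so
it suffices to prove the next two claims for $K_1$.

\begin{claim}\label{cl:shape}
For each $t\in\{0,1\}$, all vertices of $A_t\cup A_t'$ have the same neighbors
in $Y$. Moreover, $B_0\subseteq Q_{-1}\cap Q_0$ and $B_1\subseteq Q_0\cap Q_1$.
\end{claim}

The clique $K_1$ is maximal, and it contains neither $c_0$ nor $c_2$ because
$K_1\cap T=\{c_1\}$. So it is not a subset of the clique $U_0\cup Q_0$, which
contains $c_0$. Hence $A_1'\ne\emptyset$, and consequently $B_1\subseteq Q_1$.
Nor is $K_1$ a subset of the clique $U_1\cup Q_1$, which contains $c_2$. Hence
$A_1\ne\emptyset$. Now apply Lemma~\ref{lem:hole}(ii) to all pairs in
$A_1\times A_1'$.
\claimdone

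\begin{claim}\label{cl:meets}
$X$ meets both $A_0$ and $A_1$.
\end{claim}

By Claim~\ref{cl:shape} and Lemma~\ref{lem:hole}(i), $A_1'$ is a $Y$-bundle, so
$h(A_1')\le h(X)$. If $X$ misses $A_1$, then the clique
$A_1\cup X\cup B_1\cup\{c_0\}\subseteq U_0\cup Q_0$ has weight at least
$h(K_1)+h(c_0)$, which is impossible.
\claimdone

Since $X_0\subseteq T\setminus\{c_1\}$ is disjoint from $K_1$,
Claim~\ref{cl:meets} shows that $i\ge1$, and so $Y_1\subseteq Y$. Put
$A=A_0\cup A_0'\cup A_1\cup A_1'$. As $X$ is a $Y$-bundle, the two claims show
that all vertices of $A$ have the same nonempty set $Y'$ of neighbors in $Y$.

\begin{claim}\label{cl:proper}
$Y'\ne Y$.
\end{claim}

Since $c_1\in B_1\subseteq Q_0\cap Q_1$, Lemma~\ref{lem:hole}(iv) shows that
$B_1$ is a $\{c_0\}$-bundle. The choice of $v$ and $X_0$ gives
$h(B_1)\le h(X_0)<h(Y_1)$. If $Y'=Y$, then $A_1\cup A_1'\cup Y_1$ is therefore a
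clique heavier than $K_1$, which is impossible.
\claimdone

As $Y$ is connected, there are adjacent vertices $s\in Y'$ and
$s'\in Y\setminus Y'$. Two nonadjacent vertices $a,a'\in A$ would give the claw
$(s;s',a,a')$, so $A\cup\{s\}$ is a clique. Hence
\[
L_0=A_0\cup B_0\cup B_1\subseteq U_0\cup Q_0
\qquad\text{and}\qquad
L_1=A_0'\cup A_1\cup A_1'\cup\{s\}
\]
are cliques. Both unions are disjoint: $B_0\cap B_1=\emptyset$ by
Claim~\ref{cl:shape} and Lemma~\ref{lem:hole}(iii), while $A_0'$, $A_1$, and
$A_1'$ lie in $U_{-1}$, $U_0$, and $U_1$, respectively. Thus
\[
h(L_0)+h(L_1)=h(K_0)+h(K_1)+h(s)>2\,\omega_h(G).
\]
This contradiction shows that $T$ is a perfect transversal.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Induced subgraphs of fork-free graphs are fork-free. It is therefore enough to
show that every nonempty fork-free graph $G$ has a perfect transversal for every
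weight function. We use induction on $|V(G)|$. If $|V(G)|\le2$, take $V(G)$.
Otherwise, by Lemma~\ref{lem:homogeneous}, we may assume that $G$ has no
homogeneous set; in particular, $G$ is connected. If $G$ is claw-free, apply
Theorem~\ref{thm:clawfree}. If not, Lemma~\ref{lem:claw} gives a vertex $x$ with
$G[M(x)]$ perfect. Adding an isolated vertex preserves perfection, so
$\{x\}\cup M(x)$ is a perfect transversal by Observation~\ref{obs:Mv}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Integrality of the weights was never used, so the proof applies unchanged to
positive real weights.

The proof also says where the transversal lies. If $G$ is connected and
claw-free, or is fork-free with no homogeneous set, then there are a vertex $v$
and a clique $K$ containing $v$ such that $K\cup M(v)$ includes a perfect
transversal. One cannot always take $K=\{v\}$, and this is why $X_0$ is put into
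$T$. Indeed, consider the icosahedron with unit weights. For every vertex $v$,
the vertices at distance two from $v$ form a hole of length five, and each of
them lies in a triangle with two neighbors of $v$. Every transversal inside
$\{v\}\cup M(v)$ must contain this hole.

\end{document}
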